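\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{noterm}[equation]{Notation and Terminology}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\emph{\textbf{#1}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\matr}{\mathbb{M}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathscr{J}}
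\newcommand{\Obs}{\mathbf{Obs}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{\Large Optimal operator representations of\\ spatiotemporal quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 2em
\maketitle

\begin{abstract}
One density operator accounts for all correlations between two spacelike-separated systems, but for sequential measurements a bipartite operator can in general account only for some. Fullwood and Parzygnat showed that the canonical state over time represents the correlations of \emph{light-touch observables}, and of no others. This leaves open whether a different operator could do better. We prove that none can. For a $d$-level system, an \emph{arbitrary} assignment of operators to processes represents a set of observables of dimension at most $\fl{d^2/2}+1$. Among assignments with the correct output marginal, only the canonical state over time attains this bound. The light-touch observables and the operator representing them are thus derived together, with no assumption of linearity or covariance. For $d\le3$ and $d\ge12$, we also find the largest dimension of a representable set of observables that are not light touch. For prescribed outcome values, we show that the sharp bound $\fl{d^2/2}$ holds for every repeatable measurement. Finally, we classify the processes for which all observables can be represented.
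\end{abstract}

\tableofcontents

\section{Introduction}

The correlations between spacelike-separated quantum systems depend linearly on each of the observables being measured, which is why a density operator can store all of them. Correlations across time behave differently, because the first measurement changes the state on which the second is made. Suppose that a system $A$ is prepared in a state $\rho$, that an observable $\Ob_A=\sum_i\lambda_iP_i$ is measured, and that $\Ob_B$ is measured after evolution by a channel $\E$. With the L\"uders update rule, the product of the two outcomes has mean
\begin{equation}\label{eq:ttev}
\langle\Ob_A,\Ob_B\rangle=\sum_i\lambda_i\Tr\big[\E(P_i\rho P_i)\Ob_B\big]\,.
\end{equation}
This is not linear in $\Ob_A$. Hence an operator $\varrho_{AB}$ satisfying
\begin{equation}\label{eq:rep}
\langle\Ob_A,\Ob_B\rangle=\Tr\big[\varrho_{AB}(\Ob_A\otimes\Ob_B)\big]
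\end{equation}
can be expected only for a restricted set of observables $\Ob_A$.

The pseudo-density matrix of Ref.~\cite{FJV15} satisfies \eqref{eq:rep} for Pauli observables on qubits. It was shown in Refs.~\cite{HHPBS17,LQDV} to equal
\begin{equation}\label{eq:csot}
\E\star\rho=\frac12\big\{\rho\otimes\one_B,\J[\E]\big\}\,,\qquad \J[\E]=\sum_{i,j}|i\rangle\langle j|\otimes\E\big(|j\rangle\langle i|\big)\,,
\end{equation}
which is now called the \emph{canonical state over time}~\cite{FuPa22}. In the work on which we build, Fullwood and Parzygnat~\cite{FuPa24} proved that in every finite dimension $\E\star\rho$ is the only operator satisfying \eqref{eq:rep} for all \emph{light-touch} observables $\Ob_A$, i.e., those whose eigenvalues have a common absolute value. They also proved that $\E\star\rho$ fails, for some process, on each of the remaining observables.

Each of these two statements fixes one half of the answer in advance. The first starts from the light-touch observables and finds the operator, and the second starts from the operator and finds the observables. Neither excludes a different operator that represents a much larger set of observables, and Ref.~\cite{FuPa24} ends by asking about representations built from other observables. Since then, light-touch correlations at several times have been related to other spacetime formalisms~\cite{DCB26}, and the correlators encoded by \eqref{eq:csot} have been reached for general observables by passing to quasiprobabilities~\cite{FuMaWu} or by changing the measurement protocol~\cite{Du26} (see also the earlier Ref.~\cite{BDOV13}). The operator \eqref{eq:csot} has also been characterized by axioms that make no mention of sequential measurements~\cite{LiNg,PFBC}. To our knowledge, none of this work bounds what an arbitrary operator can represent.

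In this work, we remove both assumptions at once. We allow any assignment $(\E,\rho)\mapsto\varrho_{AB}$, and we measure the set of observables that it represents by its dimension, i.e., its number of free real parameters. Let $d\ge2$ be the dimension of $A$, so that an observable has $d^2$ parameters. Theorem~\ref{thm:main} shows that at most $\fl{d^2/2}+1$ of them can be represented. It also shows that an assignment attaining this number \emph{is} the canonical state over time, provided (for even $d$ only) that its marginal on $B$ is $\E(\rho)$. The light-touch observables therefore emerge as the unique solution of an extremal problem. Other representations do exist, and we construct a family of them. For $d\le3$ and $d\ge12$, we prove that one member of this family attains the largest dimension possible for observables that are not light touch, namely $\fl{(d-1)^2/2}+2$.

The obstruction is not peculiar to the L\"uders rule. Theorem~\ref{thm:repeatable} shows that however repeatable measurements are implemented, the representable observables with prescribed outcome values have at most $\fl{d^2/2}$ parameters.

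The paper is organized as follows. In Section~\ref{sec:ttev}, we define operator assignments and reduce representability to a linearity condition. In Section~\ref{sec:processes}, we classify the processes for which all observables are represented, answering a question of Ref.~\cite{FuPa24}. In Section~\ref{sec:beyond}, we construct representations of observables that are not light touch. Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:repeatable} treats general repeatable measurements. In Section~\ref{sec:qutrits}, we illustrate the results for qutrits.

\section{Two-time expectation values and their representations}\label{sec:ttev}

In this section, we fix our conventions, state the results of Ref.~\cite{FuPa24} that we need, and explain how the size of a set of observables is measured.

\begin{noterm}
All systems are finite-dimensional, and $d$ is the dimension of $A$. We write $\Obs(A)$ for the real vector space of Hermitian matrices in $\matr_d$. A \define{process} $(\E,\rho)$ consists of a state $\rho$ of $A$ and a channel $\E$ from $A$ to some system $B$, and $\E^*$ is the Hilbert--Schmidt adjoint of $\E$. In a spectral decomposition $\Ob=\sum_{i=1}^s\lambda_iP_i$, the $\lambda_i$ are always the distinct eigenvalues, including zero if it occurs. We set
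\[
g(d)=\fl{d^2/2}+1\qquad\text{and}\qquad b(d)=\fl{(d-1)^2/2}+2\,.
\]
Note that $b(d)\le g(d)-1$ for $d\ge2$, with equality for $d=2,3$.

We use the following standard facts about semialgebraic sets~\cite[Chapters~2 and~9]{BCR}. A set defined from polynomial inequalities by finitely many logical operations and quantifiers is semialgebraic. Such a set is a finite disjoint union of submanifolds, each the image of an open cube under a \define{Nash} (semialgebraic and real-analytic) diffeomorphism. Its \define{dimension} is the largest dimension of these submanifolds. If a semialgebraic map has image of dimension at most $k$ and fibers of dimension at most $l$, then its domain has dimension at most $k+l$. A Nash function of one variable $\tau$ is algebraic over $\R(\tau)$.
\end{noterm}

\begin{definition}
An \define{instrument} for $\Ob=\sum_i\lambda_iP_i$ is a family of completely positive maps $\mathcal I_i:\matr_d\to\matr_d$ with $\Tr[\mathcal I_i(X)]=\Tr[P_iX]$~\cite{DaLe70}. A \define{measurement scheme} is a choice of instrument for each observable. Given a scheme, we put
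\[
\D_\Ob=\sum_i\lambda_i\mathcal I_i\qquad\text{and}\qquad\langle\Ob,\Ob_B\rangle=\Tr\big[\E(\D_\Ob(\rho))\Ob_B\big]\,.
\]
\end{definition}

Unless stated otherwise, we use the \define{L\"uders scheme} $\mathcal I_i(X)=P_iXP_i$, which gives \eqref{eq:ttev}. The map sending $Y\otimes Z$ to the superoperator $X\mapsto YXZ$ is injective on $\Obs(A)\otimes_\R\Obs(A)$, so for this scheme we may replace $\D_\Ob$ by the tensor
\[
D(\Ob)=\sum_i\lambda_i\,P_i\otimes P_i\,.
\]

\begin{definition}
An \define{operator assignment} $\varrho$ associates with each process $(\E,\rho)$ an operator $\varrho(\E,\rho)$ on $AB$. Nothing is assumed about its dependence on $\E$ or $\rho$. The set $\Rep(\varrho)$ consists of those $\Ob\in\Obs(A)$ such that
\begin{equation}\label{eq:repdef}
\langle\Ob,\Ob_B\rangle=\Tr\big[\varrho(\E,\rho)(\Ob\otimes\Ob_B)\big]
\end{equation}
for all processes and all $\Ob_B\in\Obs(B)$. A set of observables is \define{representable} if it is contained in $\Rep(\varrho)$ for some $\varrho$.
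\end{definition}

\begin{theorem}[Fullwood--Parzygnat {\cite[Section~5]{FuPa24}}]\label{thm:FP}
For each process, $\E\star\rho$ is the unique operator satisfying \eqref{eq:rep} for all light-touch $\Ob_A$ and all $\Ob_B$. Moreover, $\Rep(\star)$ is the set of light-touch observables.
\end{theorem}

We will also use the identity behind this theorem,
\begin{equation}\label{eq:jordan}
\Tr\big[(\E\star\rho)(\Ob\otimes\Ob_B)\big]=\Tr\Big[\E\big(\tfrac12\{\Ob,\rho\}\big)\Ob_B\Big]\,,
\end{equation}
which holds for every $\Ob$, together with the fact that $\D_\Ob(X)=\frac12\{\Ob,X\}$ when $\Ob$ is light touch.

\begin{lemma}\label{lem:linear}
For any measurement scheme, a set $\mathcal S\subseteq\Obs(A)$ is representable if and only if $\Ob\mapsto\D_\Ob$ agrees on $\mathcal S$ with a real-linear map defined on $\Obs(A)$. For the L\"uders scheme, every set $\Rep(\varrho)$ is semialgebraic.
\end{lemma}

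\begin{proof}
Suppose $\mathcal S\subseteq\Rep(\varrho)$ and $\sum_kc_k\Ob_k=0$ with $\Ob_k\in\mathcal S$ and $c_k\in\R$. Equation~\eqref{eq:repdef} with $\E=\id$ gives $\sum_kc_k\Tr[\D_{\Ob_k}(\rho)\Ob_B]=0$ for all $\rho$ and $\Ob_B$, so $\sum_kc_k\D_{\Ob_k}=0$. Thus $\Ob\mapsto\D_\Ob$ extends linearly from $\mathcal S$ to its span, and hence to $\Obs(A)$. Conversely, if $\Ob\mapsto L_\Ob$ is such an extension, then $(\Ob,\Ob_B)\mapsto\Tr[\E(L_\Ob(\rho))\Ob_B]$ is bilinear, so it is the trace pairing with an operator $\varrho(\E,\rho)$.

For the last statement, let $V$ be the span of $\Rep(\varrho)$ and let $L$ be a linear map agreeing with $D$ on $\Rep(\varrho)$. If $\Ob\in V$ and $D(\Ob)=L(\Ob)$, then \eqref{eq:repdef} for $\Ob$ is a linear combination of the same equations for elements of $\Rep(\varrho)$. Hence $\Rep(\varrho)=\{\Ob\in V:D(\Ob)=L(\Ob)\}$. This set is semialgebraic because the graph of $D$ is.
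\end{proof}

\begin{remark}[Why dimension is the relevant measure]
By Lemma~\ref{lem:linear}, every basis of $\Obs(A)$ is representable. Informational completeness therefore does not distinguish one representation from another. What does distinguish them is how many further observables an operator predicts correctly once it has been reconstructed from a basis.
\end{remark}

\begin{example}\label{ex:LT}
The nonzero light-touch observables form the connected Nash manifolds
\[
\mathcal L_r=\big\{\lambda(2P-\one):\lambda>0,\ P\text{ a projection of rank }r\big\}\,,\qquad 0\le r\le d\,,
\]
of dimension $2r(d-r)+1$. The maximum is $g(d)$, and it occurs for $r=\fl{d/2}$ and $r=\lceil d/2\rceil$. Thus $\dim\Rep(\star)=g(d)$.
\end{example}

\section{Representable processes}\label{sec:processes}

Before restricting the observables, we determine when no restriction is needed. Ref.~\cite{FuPa24} noted that \eqref{eq:rep} can be satisfied for all observables when $\rho$ is maximally mixed or when $\E$ is a discard-and-prepare channel, $\E(X)=\Tr[X]\sigma$, and left open whether there are other cases. Ref.~\cite{FuMaWu} showed that the analogous property for joint probabilities requires certain disturbance terms to vanish, as they do in these two cases. There are no others.

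\begin{proposition}\label{prop:processes}
Let $d\ge2$ and let $(\E,\rho)$ be a process. There is an operator satisfying \eqref{eq:rep} for all $\Ob_A$ and $\Ob_B$ if and only if $\rho=\one/d$ or $\E$ is a discard-and-prepare channel.
\end{proposition}

\begin{proof}
In the two stated cases, the operators $\J[\E]/d$ and $\rho\otimes\sigma$ work~\cite[Section~2]{FuPa24}. Conversely, by Theorem~\ref{thm:FP}, such an operator must be $\E\star\rho$. Take $\Ob_A$ to be a rank-one projection and put $X=\E^*(\Ob_B)$. Comparing \eqref{eq:ttev} with \eqref{eq:jordan} gives
\[
\langle\psi|\rho|\psi\rangle\,\langle\psi|X|\psi\rangle=\langle\psi|\psi\rangle\,\langle\psi|\tfrac12\{\rho,X\}|\psi\rangle\qquad\text{for all }\psi\in\C^d.
\]
This is an identity of polynomials in the independent variables $\psi_k,\overline{\psi_k}$. The quadratic form $\langle\psi|\psi\rangle$ has rank $2d\ge4$, so it is irreducible and divides one of the factors on the left. Hence $\rho$ or $X$ is a multiple of $\one$. If $\rho\ne\one/d$, it follows that $\E^*(\Ob_B)$ is a multiple of $\one$ for every $\Ob_B$, which means that $\E$ is a discard-and-prepare channel.
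\end{proof}

\section{Representations beyond light-touch observables}\label{sec:beyond}

In this section, we show that the canonical state over time has competitors. The case of a single block in the next proposition is the representation of Theorem~\ref{thm:FP}.

\begin{proposition}\label{prop:block}
Let $\Pi_1,\dots,\Pi_k$ be mutually orthogonal projections summing to $\one$, with ranks $d_1,\dots,d_k\ge1$, and let $\mathcal P(X)=\sum_j\Pi_jX\Pi_j$. The assignment $(\E,\rho)\mapsto\E\star\mathcal P(\rho)$ represents every observable $\Ob=\Ob_1\oplus\dots\oplus\Ob_k$ whose blocks are light touch with pairwise distinct norms. These observables form a set of dimension $\sum_jg(d_j)$, and for $k\ge2$ none of them is light touch. For the ranks $(d-1,1)$, the dimension is $b(d)$.
\end{proposition}

\begin{proof}
The blocks have disjoint spectra, so the spectral projections of $\Ob$ are those of the $\Ob_j$. Therefore
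\[
\D_\Ob(\rho)=\sum_j\tfrac12\{\Ob_j,\Pi_j\rho\Pi_j\}=\tfrac12\{\Ob,\mathcal P(\rho)\}\,,
\]
and \eqref{eq:jordan} proves the first claim. The dimension is given by Example~\ref{ex:LT}.
\end{proof}

\begin{remark}[Representable sets can be irregular]
Let $\mathcal S$ be any bounded set of observables, and let $f_1(\Ob),\dots,f_N(\Ob)$ be the coordinates of $D(\Ob)$ in a fixed basis. On a larger system, consider
\[
\widetilde\Ob=\Ob\oplus\mathrm{diag}\big(C_0,\,C_1+f_1(\Ob),\,\dots,\,C_N+f_N(\Ob)\big)\,,\qquad\Ob\in\mathcal S\,,
\]
with constants $C_j$ so large and so far apart that the new diagonal entries are simple eigenvalues. Then $D(\widetilde\Ob)$ is a linear function of these entries, so the $\widetilde\Ob$ form a representable set. Any bounded family can thus occur as a block of a representable one. For this reason, we will bound the dimension of representable sets without attempting to list them.
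\end{remark}

\section{Optimality of light-touch observables}\label{sec:main}

In this section, we prove our main result, Theorem~\ref{thm:main}. The idea is to differentiate the condition of Lemma~\ref{lem:linear} twice along a manifold of observables. The resulting quadratic forms must factor through the normal space of the manifold, so a manifold of small codimension can support only a few of them. Counting forms in this way is a classical use of the second fundamental form~\cite{GH79}. We will see that the count can be small only if most of the freedom lies in a pair of opposite eigenvalues.

To allow an induction on $d$, we work with affine rather than linear maps.

\begin{definition}
A semialgebraic set $M\subseteq\Obs(A)$ is \define{admissible} if there are a linear map $L$ and a fixed tensor $K$ with $D(\Ob)=L(\Ob)+K$ for all $\Ob\in M$. An admissible set is \define{regular} if it is a submanifold Nash diffeomorphic to an open cube, and if both the multiplicities of the ordered eigenvalues and the set of relations $\lambda_i+\lambda_j=0$ (with $i=j$ allowed) are constant on it.
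\end{definition}

Every admissible set is a finite union of regular ones. On a regular set, the $\lambda_i$ and $P_i$ are Nash functions, as one sees from the contour-integral formula for $P_i$.

\begin{noterm}\label{not:main}
Let $M$ be regular, of dimension $m$. Label the eigenvalues so that zero, if it occurs, is $\lambda_s$. A \define{cluster} $\gamma$ is the set of all indices with a given nonzero value of $|\lambda_i|$. It has one or two elements, and in the latter case we call it a \define{pair}. Let $q$ be the number of clusters, and put
\[
\Pi_\gamma=\sum_{i\in\gamma}P_i\,,\qquad S_\gamma=\sum_{i\in\gamma}\mathrm{sgn}(\lambda_i)P_i\,,\qquad d_\gamma=\mathrm{rank}\,\Pi_\gamma\,.
\]

Fix $\Ob\in M$ and let $W$ be the tangent space of $M$ at $\Ob$. For $u\in W$ and $i\ne j$, let $u^{ij}=P_iuP_j+P_juP_i$, and let $E^{ij}$ be the real vector space of all Hermitian matrices of this form. Differentiating $\Ob P_i=\lambda_iP_i$ and $P_i^2=P_i$ in the direction $u$ gives
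\begin{equation}\label{eq:perturb}
u=\sum_i\dot\lambda_iP_i+\sum_{i<j}u^{ij}\,,\qquad\dot P_i=\sum_{j\ne i}\frac{u^{ij}}{\lambda_i-\lambda_j}\,.
\end{equation}
Let $t$ be the dimension of $\{u\in W:u^{ij}=0\text{ for all }i\ne j\}$. The relations among the eigenvalues persist on $M$, so this space lies in the span of the $S_\gamma$. In particular, $t\le q$.

A \define{coordinate} belonging to $\{i,j\}$ is a linear functional on $W$ of the form $u\mapsto\phi(u^{ij})$. It is \define{paired} if $\{i,j\}$ is a pair, and \define{unpaired} otherwise. The coordinates span a space of dimension $n=m-t$, and we choose a basis of this space as follows. For $i=1,\dots,s-1$ in turn, add as many unpaired coordinates belonging to sets $\{i,j\}$ with $j>i$ as linear independence allows, say $\nu_i$ of them. Then, for each pair $\gamma$ in turn, add as many coordinates belonging to $\gamma$ as possible, say $n_\gamma$ of them. Writing $n'=\sum_i\nu_i$, we have
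\[
n=n'+\sum_{\text{pairs}}n_\gamma\,,\qquad n_\gamma\le d_\gamma^2/2\,.
\]
Finally, for a pair $\gamma$, let $w_\gamma$ be the dimension of the span of all unpaired coordinates belonging to sets that meet $\gamma$.
\end{noterm}

\begin{lemma}\label{lem:count}
Let $R$ be the space of quadratic forms on $W$ spanned by the products $ff'$ of coordinates such that either
\begin{enumerate}[(a)]
\item $f$ and $f'$ are unpaired and belong to the same set $\{i,j\}$, or
\item $f$ belongs to $\{i,j\}$ and $f'$ belongs to $\{i,k\}$, where $j\ne k$ and $\lambda_i\ne0$.
\end{enumerate}
Then
\begin{equation}\label{eq:count}
\sum_{\text{\rm pairs}}w_\gamma n_\gamma+\sum_{i=1}^{s-1}\binom{\nu_i+1}{2}\ \le\ \dim R\ \le\ d^2-m\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\Obs(A)$ onto $\bigoplus_{i<j}E^{ij}$, so that $\pi P_i=0$ and $\pi\dot P_i=\dot P_i$. Put $\widehat L=(\pi\otimes\pi)\circ L$. Let $c$ be a curve in $M$ with $c(0)=\Ob$ and $\dot c(0)=u$. We differentiate $\sum_i\lambda_iP_i\otimes P_i=L(c)+K$ once and twice at $0$ and apply $\pi\otimes\pi$. Every term with an undifferentiated factor $P_i$ vanishes, which leaves
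\[
\widehat L(u)=0\qquad\text{and}\qquad Q(u):=\sum_i\lambda_i\,\dot P_i\otimes\dot P_i=\tfrac12\widehat L\big(\ddot c(0)\big)\,.
\]
By the first equation, $\widehat L$ has rank at most $d^2-m$. By the second, all values of $Q$ lie in its image. The scalar components of $Q$ therefore span a space of quadratic forms of dimension at most $d^2-m$.

By \eqref{eq:perturb}, the components of $Q(u)$ in $E^{ij}\otimes E^{ij}$ and in $E^{ij}\otimes E^{ik}$, for $j\ne k$, are
\[
\frac{\lambda_i+\lambda_j}{(\lambda_i-\lambda_j)^2}\,u^{ij}\otimes u^{ij}\qquad\text{and}\qquad\frac{\lambda_i}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)}\,u^{ij}\otimes u^{ik}\,.
\]
The coefficients are nonzero in cases (a) and (b), respectively. This proves the upper bound.

For $i<s$ we have $\lambda_i\ne0$, so $R$ contains all $\binom{\nu_i+1}{2}$ quadratic monomials in the $\nu_i$ basis elements chosen at step $i$. These monomials are linearly independent as $i$ varies. By (b), $R$ also contains the product of each of the $n_\gamma$ basis elements belonging to a pair $\gamma$ with every element of the $w_\gamma$-dimensional space defined above. That space lies in the span of the unpaired basis elements. Modulo the forms involving only unpaired basis elements, we thus obtain $\sum_\gamma w_\gamma n_\gamma$ further independent forms.
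\end{proof}

The next lemma controls the motion of the eigenvalues.

\begin{lemma}\label{lem:pole}
Let $M$ be regular and let $\gamma$ be a cluster. If $S_\gamma$ is tangent to $M$ at every point of a nonempty open subset of $M$, then $\Pi_\gamma$ is constant on $M$.
\end{lemma}

\begin{proof}
In the direction $u=S_\gamma$, all the $\dot P_i$ vanish. Differentiating $D=L+K$ therefore gives
\begin{equation}\label{eq:SPi}
L(S_\gamma)=\sum_{i\in\gamma}\mathrm{sgn}(\lambda_i)P_i\otimes P_i=\tfrac12\big(S_\gamma\otimes\Pi_\gamma+\Pi_\gamma\otimes S_\gamma\big)
\end{equation}
on the open subset. Suppose $\Pi_\gamma$ is not constant. By analyticity, it is then nonconstant along some Nash arc in this subset, with parameter $\tau$. Along the arc, the entries of $S_\gamma$ and $\Pi_\gamma$ generate a finite extension of $\C(\tau)$, which is the field of meromorphic functions on a compact Riemann surface~\cite[\S8]{Forster}. A nonconstant entry of $\Pi_\gamma$ has a pole at some point of this surface.

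Let $\alpha$ and $\beta<0$ be the least orders at that point of the entries of $S_\gamma$ and $\Pi_\gamma$, respectively. Choose a complex-linear functional $\phi$ on $\matr_d$ that annihilates the leading Laurent coefficient of neither matrix. Applying $\phi\otimes\phi$ to \eqref{eq:SPi} expresses $\phi(S_\gamma)\phi(\Pi_\gamma)$ as a linear combination of the entries of $S_\gamma$ with constant coefficients. The product has order $\alpha+\beta<\alpha$, whereas the linear combination has order at least $\alpha$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Every admissible set has dimension at most $g(d)$. If it contains no light-touch observable, then its dimension is at most $g(d)-1$, and at most $b(d)$ when $d\ge12$.
\end{proposition}

\begin{proof}
We use induction on $d$. The case $d=1$ is trivial, and by Example~\ref{ex:LT} the first statement follows from the second. So let $d\ge2$, and let $M$ be a regular set of dimension $m$ containing no light-touch observable. Since $b(d)\le g(d)-1$, we may assume $m>b(d)$. Note that $d_\gamma<d$ for every cluster.

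\medskip\noindent\emph{Step 1: no $\Pi_\gamma$ is constant on $M$.}
Suppose otherwise, and write $\Ob=\Ob'\oplus\Ob''$ with respect to the range and kernel of $\Pi_\gamma$. The block $\Ob'$ is light touch, so it ranges over a set of dimension at most $g(d_\gamma)$. The two blocks have disjoint spectra, so $D(\Ob'')$ is obtained by compressing both factors of $D(\Ob)$ to $\ker\Pi_\gamma$. For fixed $\Ob'$, it is therefore an affine function of $\Ob''$. The fibers of $\Ob\mapsto\Ob'$ are thus admissible sets for a smaller system, and induction gives
\[
m\le g(d_\gamma)+g(d-d_\gamma)\le g(d-1)+g(1)=b(d)\,.
\]
(The second inequality is an equality if either rank is $1$. Otherwise $d_\gamma^2+(d-d_\gamma)^2\le(d-1)^2-1$.) This contradicts our assumption.

\medskip\noindent\emph{Step 2: the basic inequality.}
By Step~1 and analyticity, the differentials of all the $\Pi_\gamma$ are nonzero on a dense open subset of $M$. Since the $\Ob\in M$ are nonzero, there is at least one cluster, and by Lemma~\ref{lem:pole} this subset contains a point at which some $S_\gamma$ is not tangent to $M$. We work at that point, where $t\le q-1$. Equation~\eqref{eq:perturb} gives
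\[
\dot\Pi_\gamma=\sum_{i\in\gamma,\ j\notin\gamma}\frac{u^{ij}}{\lambda_i-\lambda_j}\,,
\]
so $w_\gamma\ge1$ for every pair. Subtracting $n=m-t$ from \eqref{eq:count} yields
\begin{equation}\label{eq:basic}
\sum_{\text{pairs}}(w_\gamma-1)n_\gamma+\sum_{i=1}^{s-1}\binom{\nu_i}{2}\le d^2-2m+t\,,
\end{equation}
where all terms on the left are nonnegative.

\medskip\noindent\emph{Step 3: $m\le g(d)-1$.}
Suppose $m\ge g(d)\ge(d^2+1)/2$, and let $\mu=\sum_{\text{pairs}}n_\gamma$. Since $\binom\nu2\ge\nu-1$ and $n'=m-t-\mu$, inequality \eqref{eq:basic} gives $3m-d^2\le\mu+2t+s-1$. As $t\le q-1$, we obtain
\begin{equation}\label{eq:ninehalves}
\mu+2q+s-\frac{d^2}{2}\ge\frac92\,.
\end{equation}

The ranks $d_\gamma$, together with the multiplicity of the eigenvalue zero if it occurs, form a partition $x_1\ge x_2\ge\cdots$ of $d$ with at least two parts. To $\mu+2q+s$, a pair contributes at most $d_\gamma^2/2+4$, a one-element cluster contributes $3$, and the eigenvalue zero contributes $1$. A part of size $x$ thus contributes at most $x^2/2+h(x)$, where $h(1)=5/2$ and $h(x)=4$ for $x\ge2$. So the left side of \eqref{eq:ninehalves} is at most
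\[
H=\sum_kh(x_k)-\sum_{k<l}x_kx_l\,.
\]
Let us add the parts one at a time. For the first two parts, $H\le4$ unless they are $(2,1)$, in which case $H=9/2$. For $(1,1,1)$ we also have $H=9/2$. Once the parts sum to at least $3$, a further part $x$ changes $H$ by at most $h(x)-3x\le-1/2$. Hence $H\le4$ unless $d=3$, and \eqref{eq:ninehalves} fails for all $d\ne3$.

Now let $d=3$. Then $m\ge5$, so $\dim R\le4$ by Lemma~\ref{lem:count}. Inequality \eqref{eq:ninehalves} reads $\mu+2q+s\ge9$, which forces three distinct nonzero eigenvalues. Any two of the sets $\{i,j\}$ then meet, so $R$ contains every product of two coordinates that are not both paired. If there is no pair, then $t\le2$ and $n\ge3$, so $\dim R\ge6$. If there is a pair, then $t\le1$, $n\ge4$ and $n_\gamma\le2$, so $\dim R\ge10-3=7$. Both cases are contradictory.

\medskip\noindent\emph{Step 4: $m>b(d)$ is impossible for $d\ge12$.}
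Our assumption gives $m\ge d^2/2-d+3$. Let $\gamma$ be a pair of largest rank $x=d_\gamma$, and put $y=d-x\ge1$. If there is no pair, set $x=0$, $n_\gamma=0$ and $w_\gamma=2$. In either case $t\le y$ and $s-1\le y+1$, and the other pairs contribute at most $xy/2$ to $n$. Since $\binom\nu2\ge2\nu-3$, inequality \eqref{eq:basic} and the identity $n=m-t$ give, respectively,
\begin{align}
(w_\gamma-1)n_\gamma+2n'&\le2d+4y-3\,,\label{eq:up}\\
2n_\gamma+2n'&\ge d^2-2d+6-2y-xy\,.\label{eq:low}
\end{align}

If $w_\gamma\ge2$, we combine these with $n_\gamma\le x^2/2$ and $d^2-xy-x^2/2=(d^2+y^2)/2$ to obtain
\[
(d-4)^2+(y-6)^2\le34\,,
\]
which is false for $d\ge12$.

If $w_\gamma=1$, we combine \eqref{eq:up} and \eqref{eq:low} with $2n_\gamma\le x^2$ to obtain $(d-6)(y-4)\le15$, so that $y\le6$. In this case the coordinates belonging to sets that meet $\gamma$ span at most $x^2/2+1$ dimensions, and the others span at most $y^2-y$. Hence $m\le x^2/2+y^2+1$. Together with $m\ge d^2/2-d+3$, this gives
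\[
d(y-1)\le\tfrac32y^2-2\,.
\]
For $d\ge12$, this fails for each of $y=1,\dots,6$, which completes the proof.
\end{proof}

\begin{theorem}[Optimality and Uniqueness of the Light-touch Representation]\label{thm:main}
Let $d\ge2$ and let $\varrho$ be any operator assignment. Then the following statements hold.
\begin{enumerate}[i.]
\item The elements of $\Rep(\varrho)$ that are not light touch form a set of dimension at most $\fl{d^2/2}$. In particular,
\[
\dim\Rep(\varrho)\le\fl{d^2/2}+1=\dim\Rep(\star)\,.
\]
\item Suppose that $\dim\Rep(\varrho)=\fl{d^2/2}+1$. If $d$ is even, suppose also that $\Tr_A[\varrho(\E,\rho)]=\E(\rho)$ for all processes. Then $\varrho(\E,\rho)=\E\star\rho$ for every process, and $\Rep(\varrho)$ is the set of light-touch observables.
\item If $d\le3$ or $d\ge12$, the first bound in item~i may be replaced by $\fl{(d-1)^2/2}+2$, and this value is attained by some assignment.
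\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:linear}, $\Rep(\varrho)$ is admissible. The bounds in items i and iii then follow from Proposition~\ref{prop:key}, since $b(d)=g(d)-1$ for $d=2,3$. The bound in item iii is attained by Proposition~\ref{prop:block}.

Now assume the hypotheses of item ii. By item i and Example~\ref{ex:LT}, $\Rep(\varrho)$ contains a nonempty open subset $U$ of $\mathcal L_r$ for $r=\fl{d/2}$ or $r=\lceil d/2\rceil$. Since $\mathcal L_r$ is a connected analytic manifold, a linear functional that vanishes on $U$ vanishes on $\mathcal L_r$. So $U$ and $\mathcal L_r$ have the same span $V$. The space $V$ is invariant under unitary conjugation and contains a nonscalar matrix. As the traceless Hermitian matrices form an irreducible representation of the unitary group, $V$ contains all of them. If $d$ is odd, the elements of $\mathcal L_r$ have nonzero trace, and so $V=\Obs(A)$.

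Fix a process and put $Y=\varrho(\E,\rho)-\E\star\rho$. Both assignments represent $U$, so $\Tr[Y(\Ob\otimes\Ob_B)]=0$ for all $\Ob\in V$ and all $\Ob_B$. If $d$ is even, the marginal condition gives the same equation for $\Ob=\one$. In either case it holds for all $\Ob$, and thus $Y=0$. The description of $\Rep(\varrho)$ now follows from Theorem~\ref{thm:FP}.
\end{proof}

The marginal condition is needed for even $d$, since adding a term $\one_A\otimes Z$ to $\E\star\rho$ does not affect the traceless light-touch observables. We also note that the dimension bounds use only the identity channel, by the proof of Lemma~\ref{lem:linear}. They therefore hold even for operators that are required to describe only a system with trivial dynamics.

\begin{remark}[Observables without opposite eigenvalues]
If a regular set has no pairs, then $n=\sum_i\nu_i$, and Lemma~\ref{lem:count} with the Cauchy--Schwarz inequality gives $n^2\le2(s-1)d^2$. A representable semialgebraic set of observables with at most $s$ distinct eigenvalues, no two of them opposite, thus has dimension at most $d\sqrt{2s-2}+s$. For example, a representable family of positive observables has $O(d^{3/2})$ parameters, and a representable family of projections has $O(d)$.
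\end{remark}

\section{Repeatable measurements}\label{sec:repeatable}

One might hope to enlarge the set of represented observables by implementing the first measurement differently. Without some restriction this is trivial, for if the apparatus resets the system to a fixed state $\sigma$, then $\rho\otimes\E(\sigma)$ represents every observable. In this section, we require only that the outcome be reproduced when the measurement is immediately repeated.

\begin{definition}
A measurement scheme is \define{repeatable} if each of its instruments satisfies $\Tr[\mathcal I_i(\rho)P_i]=\Tr[\mathcal I_i(\rho)]$ for all $i$ and all states $\rho$.
\end{definition}

The dependence of the instrument on the observable is arbitrary, so Lemma~\ref{lem:count} is no longer available. We use instead a device familiar from invariant theory, which is to bound the dimension of a cone of matrices through its nilpotent elements (cf.\ Ref.~\cite{BoKr79}).

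\begin{theorem}[Dimension Bound for Repeatable Measurements]\label{thm:repeatable}
Let $d\ge2$, and let $\mathcal S\subseteq\Obs(A)$ be representable for some repeatable scheme. Then the following statements hold.
\begin{enumerate}[i.]
\item For every finite set $\Omega\subset\R$, the elements of $\mathcal S$ with spectrum in $\Omega$ lie in a real algebraic set of dimension at most $\fl{d^2/2}$. This bound is attained by the L\"uders scheme with $\Omega=\{1,-1\}$.
\item The whole set $\mathcal S$ lies in a real algebraic set of dimension at most $\fl{d^2/2}+d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Ob\in\mathcal S$, and let $K_{ik}$ be Kraus operators for $\mathcal I_i$. We have $\sum_kK_{ik}^\dag K_{ik}=P_i$, and repeatability gives $\sum_kK_{ik}^\dag(\one-P_i)K_{ik}=0$. Hence $K_{ik}=P_iK_{ik}P_i$. The adjoint of $\D_\Ob$, namely $T_\Ob(Y)=\sum_{i,k}\lambda_iK_{ik}^\dag YK_{ik}$, therefore satisfies
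\begin{equation}\label{eq:module}
T_\Ob(\one)=\Ob\,,\qquad T_\Ob(\Ob Y)=T_\Ob(Y\Ob)=\Ob\,T_\Ob(Y)\quad\text{for all }Y\in\matr_d\,.
\end{equation}
By Lemma~\ref{lem:linear}, $\Ob\mapsto T_\Ob$ extends from $\mathcal S$ to a complex-linear map on $\matr_d$. Let $Z\supseteq\mathcal S$ be the set of all complex matrices $\Ob$ satisfying \eqref{eq:module} for this extension. The equations are homogeneous in $\Ob$, so $Z$ is a complex algebraic cone.

Let $Z_0$ be the set of elements of $Z$ having only one eigenvalue, and let $\Ob=z\one+N\in Z_0$ with $N$ nilpotent. There is a matrix $H$ with $N=[N,H]$: on a Jordan chain $Ne_j=e_{j-1}$, take $He_j=je_j$. Thus $N=[\Ob,H]$, and \eqref{eq:module} gives $T_\Ob(N)=0$. On the other hand, \eqref{eq:module} also gives
\[
T_\Ob(N)=T_\Ob(\Ob)-zT_\Ob(\one)=\Ob^2-z\Ob=\Ob N\,.
\]
If $z\ne0$, then $\Ob$ is invertible and $N=0$. If $z=0$, then $N^2=0$. So $Z_0$ consists of scalars and matrices of square zero. The square-zero matrices of rank $r$ form a conjugacy class of complex dimension $2r(d-r)$, and hence
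\[
\dim_\C Z_0\le\fl{d^2/2}\,.
\]

Every irreducible component of an algebraic cone contains the origin. By the affine dimension theorem~\cite[Proposition~I.7.1]{Hartshorne}, imposing one homogeneous equation on a cone thus lowers its dimension by at most one. Now $Z_0$ is cut out of $Z$ by the $d-1$ equations $\Tr\big[(\Ob-\Tr[\Ob]\one/d)^j\big]=0$ for $j=2,\dots,d$. Therefore $\dim_\C Z\le\fl{d^2/2}+d-1$. The Hermitian points of a complex algebraic set of dimension $k$ form a real algebraic set of dimension at most $k$, which proves item ii.

For item i, there are finitely many unitary equivalence classes of observables with spectrum in $\Omega$, so it suffices to treat one nonzero class. On this class, the numbers $c_j=\Tr[\Ob^j]$ are constant and $c_2>0$. The elements of $\mathcal S$ in the class lie in the cone
\[
Z'=\Big\{\Ob\in Z:\ c_2^{\,j}\,\big(\Tr[\Ob^j]\big)^2=c_j^2\,\big(\Tr[\Ob^2]\big)^j\ \text{ for }j=1,\dots,d\Big\}\,.
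\]
An element of $Z'$ with $\Tr[\Ob^2]=0$ is nilpotent, so it lies in $Z_0$. Hence $\dim_\C Z'\le\fl{d^2/2}+1$. The hypersurface $\Tr[\Ob^2]=c_2$ misses the origin, so it contains no component of $Z'$ and meets $Z'$ in dimension at most $\fl{d^2/2}$. Taking Hermitian points proves the bound. It is attained by Theorem~\ref{thm:FP} and Example~\ref{ex:LT}.
\end{proof}

Unlike the bound, the uniqueness statement of Theorem~\ref{thm:main} depends on the L\"uders rule.

\begin{example}\label{ex:depol}
Let $P$ be a projection of rank $r$ with $0<r<d$, let $P^\perp=\one-P$, and consider
\[
\Ob=\lambda\big(rP-(d-r)P^\perp\big)\,,\qquad\lambda>0\,.
\]
Measure $\Ob$ with the repeatable instrument that prepares the maximally mixed state on the eigenspace found, so that its two maps are $X\mapsto\Tr[PX]P/r$ and $X\mapsto\Tr[P^\perp X]P^\perp/(d-r)$. With $S=P-P^\perp$, we have $\lambda S=2\Ob/d-\Tr[\Ob]\one/d^2$, and so
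\[
\D_\Ob(\rho)=\frac\lambda2\big(\Tr[S\rho]\one+S\big)=\frac1d\big(\Tr[\Ob\rho]\one+\Ob\big)-\frac{\Tr[\Ob]}{d^2}\one\,.
\]
This is linear in $\Ob$. All these observables are thus represented by
\begin{equation}\label{eq:depol}
\varrho(\E,\rho)=\frac1d\J[\E]+\Big(\rho-\frac\one d\Big)\otimes\E\Big(\frac\one d\Big)\,.
\end{equation}
For odd $d$ and $r=(d+1)/2$, they form a set of dimension $\fl{d^2/2}+1$ containing no light-touch observable.
\end{example}

\section{Example for qutrits}\label{sec:qutrits}

For $d=3$, the space of observables has dimension $9$. The canonical state over time represents the five-parameter family $\lambda(2|\psi\rangle\langle\psi|-\one)$ with $\lambda\in\R$. Taking $\Pi_1=|0\rangle\langle0|+|1\rangle\langle1|$ and $\Pi_2=|2\rangle\langle2|$ in Proposition~\ref{prop:block}, the operator $\E\star\mathcal P(\rho)$ represents the four-parameter family
\[
\Ob=\begin{pmatrix}x_3&x_1-ix_2&0\\x_1+ix_2&-x_3&0\\0&0&x_0\end{pmatrix},\qquad x_0^2\ne x_1^2+x_2^2+x_3^2\,.
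\]
By Theorem~\ref{thm:main}, every assignment other than the canonical one represents at most four parameters, so this second family is as large as any alternative can be.

To see the two assignments disagree, take $\E=\id$, $\rho=|\eta\rangle\langle\eta|$ with $|\eta\rangle=(|0\rangle+|2\rangle)/\sqrt2$, and $\Ob_B=|0\rangle\langle2|+|2\rangle\langle0|$. Equations \eqref{eq:ttev} and \eqref{eq:jordan} give the following values.
\begin{center}
\begin{tabular}{c|ccc}
$\Ob_A$&$\langle\Ob_A,\Ob_B\rangle$&predicted by $\E\star\rho$&predicted by $\E\star\mathcal P(\rho)$\\\hline
$\mathrm{diag}(1,-1,1)$&$1$&$1$&$0$\\
$\mathrm{diag}(1,-1,2)$&$0$&$3/2$&$0$
\end{tabular}
\end{center}
Each operator is correct on its own family and wrong on the other observable.

Finally, if the L\"uders rule is replaced by the instrument of Example~\ref{ex:depol}, then \eqref{eq:depol} represents the observables $2\cdot\one-3|\psi\rangle\langle\psi|$, whose outcomes are $2$ and $-1$. They have four parameters, which by Theorem~\ref{thm:repeatable} is the most that any repeatable scheme allows for prescribed outcomes.

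\section{Discussion}

In this work, we have shown that the representation theorem of Ref.~\cite{FuPa24} is optimal among all operator representations of two-time expectation values, and that optimality, together with the output marginal, determines both the observables and the operator (Theorem~\ref{thm:main}). This characterization of the canonical state over time differs from the axiomatic ones of Refs.~\cite{LiNg,PFBC}, in that linearity in the state and the channel, hermiticity and covariance all appear as conclusions. It also quantifies the disparity between space and time. A density operator represents all $d^2$ parameters of a local observable. Across time, only about half of them can be represented, whichever operator is chosen and however a repeatable measurement is carried out (Theorem~\ref{thm:repeatable}).

Several questions remain open. (1) For $4\le d\le11$, we have shown only that the largest dimension of a representable set with no light-touch element lies between $\fl{(d-1)^2/2}+2$ and $\fl{d^2/2}$. Lemma~\ref{lem:count} uses only part of the second derivative of $D$, and the remaining part may close this gap. (2) For repeatable schemes with varying outcome values, we do not know whether the bound $\fl{d^2/2}+d-1$ can be lowered to $\fl{d^2/2}+1$ when $d\ge3$. (3) Our results concern exact representations. For experiments, it would be useful to have a version of Theorem~\ref{thm:main} that allows a small error in \eqref{eq:rep}.

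\end{document}
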